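# LOCAL ACTIONS FOR THE FINITE ONE-LOOP AMPLITUDES OF QCD

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The one-loop current induced by a self-dual Yang-Mills field obeys a closed pair of local, covariant equations. For any gauge group they give a polynomial action whose tree graphs are the one-loop gluon amplitudes with all helicities positive, or all but one. One of the gluons is carried by a separate field. We then determine when extra fields can generate the self-dual effective action itself, as Chalmers and Siegel suggested. For covariant fields of any spin and color that do not mix with the gluon, this is possible if and only if the quartic trace factorizes. It is therefore impossible for pure SU(N) with N ≥ 4.

## 1. Introduction

Two series of one-loop amplitudes in massless QCD are finite and rational: those with all gluon helicities positive, and those with exactly one negative. For both, supersymmetry identities [1] allow every loop to be replaced by a complex scalar loop. Thus "tr" will mean the adjoint trace, plus the trace over any complex scalars, minus twice that over any Dirac fermions. Up to a conventional phase, the coefficient of ${\rm tr}(T_1\cdots T_n)$ in the all-plus amplitude is [2,3]

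$$\Gamma_n={1\over96\pi^2}\sum_{i<j<k<l}{\langle ij\rangle[jk]\langle kl\rangle[li]\over\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}\ .\tag{1}$$

Bardeen [4] and Cangemi [5] related these amplitudes to self-dual fields. Chalmers and Siegel [6] obtained them from the covariant action $\int G^{\mu\nu}\cdot F_{\mu\nu}$, with $G$ an anti-self-dual Lagrange multiplier, which has no graphs beyond one loop. They suggested that its one-loop effective action $\Gamma$ might be produced at tree level by a local term containing extra fields.

Costello [7] found such a term, involving a color-singlet axion with a fourth-order kinetic operator. It works when the quartic trace is built from invariant quadratic forms,

$${\rm tr}\,X^4=\sum_{I,J}c_{IJ}\,(X,X)_I\,(X,X)_J\ .\tag{2}$$

For pure Yang-Mills theory with a simple group, (2) holds only for SU(2), SU(3), SO(8) and the exceptional groups [8]. For general SU(N), Monteiro, Stark-Muchão and Wikeley [9] proposed that the parity-even part of $\Gamma$ is

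$$\Gamma_{\rm even}={1\over96\pi^2}\int{\rm tr}\Big({1\over D^2}F_{\mu\nu}F^{\mu\nu}\Big)^2\ ,\tag{3}$$

and checked this numerically through seven points. The parity-odd part was left open there and in [10].

In this paper we obtain two results. The first holds for every gauge group. On a self-dual background built from plane waves, define matrix fields $S$ and $J_\mu$ by

$$D^2S=F_{\mu\nu}F^{\mu\nu}\ ,\tag{4a}$$

$$D^2J_\mu=-2\{F_{\mu\nu},D^\nu S\}+\tfrac13[D_\mu F_{\nu\rho},F^{\nu\rho}]\ ,\tag{4b}$$

with no free waves in either field. Then for an *arbitrary* variation of $A$, self-dual or not,

$$\delta\Gamma={1\over16\pi^2}\int{\rm tr}\,\delta A^\mu J_\mu\ .\tag{5}$$

This gives the complete all-plus amplitudes, including the odd part. It also gives the single-minus amplitudes, which lie outside the self-dual theory. Both series are thus tree amplitudes of one local action, in which one gluon is distinguished.

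The second result decides the Chalmers-Siegel conjecture for covariantly coupled fields that do not mix with the gluon. Whatever their spins, representations and kinetic terms, they can generate $\Gamma$ itself only if (2) holds. In particular, when (2) fails the missing odd part has no expression of the type (3).

Section 2 derives (4) and (5) in a light-cone gauge, puts them in covariant form, and gives the action. Section 3 compares it with the earlier actions, proves (3) for all $n$, and proves the second result. Section 4 comments on what remains open. Momenta are generic throughout, so the distributional amplitudes of [11] play no role.

## 2. Vacuum polarization and local lagrangians

We use Euclidean sign conventions with complex coordinates, set $D=\partial+A$, and absorb the $i$ of a plane wave into its momentum. Split $x$ into two doublets $u^a,v^a$, and a momentum into the conjugate doublets, $p=(k,l)$. With $[kl]=\epsilon^{ab}k_al_b=k_1l_2-k_2l_1$,

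$$p\cdot x=k_au^a+l_av^a\ ,\qquad p^2=[kl]\ ,\qquad x^2=4[uv]\ ,\qquad g^{u^av^b}=\tfrac12\epsilon^{ab}\ .\tag{6}$$

The splitting is fixed by a reference spinor $\xi$. Writing $\partial_a=\partial/\partial u^a$, a self-dual field can be put in the form [6,12]

$$A_{u^a}=0\ ,\qquad A_{v^a}=\partial_a\phi\ ,\qquad \Box\phi=\epsilon^{ab}\partial_a\phi\,\partial_b\phi\ .\tag{7}$$

The only surviving field strength is $F_{u^av^b}=\partial_a\partial_b\phi$. On a column vector, $D^2=\Box-\epsilon^{ab}\partial_a\phi\,\partial_b$.

A null momentum has $l_i=z_ik_i$. The spinor products are $\langle ij\rangle=z_j-z_i$ and $[ij]=[k_ik_j]$, and we abbreviate $\Delta_j=z_{j+1}-z_j$. For a word $w$ made of distinct waves, let $T_w$ be the ordered product of their color matrices, $P_w$ their total momentum, and $Y_w$ the sum of their $k$'s. The multiwave solution of (7) is [4,5,13]

$$\phi=\sum_w\phi_wT_w\,e^{P_w\cdot x}\ ,\qquad \phi_{12\ldots n}={1\over\Delta_1\cdots\Delta_{n-1}}\ .\tag{8}$$

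To see this, split $w=w'w''$ and put $X=[Y'Y'']$. If $\Delta$ is the difference at the split, then $\Delta\,\phi_w=\phi_{w'}\phi_{w''}$. Also $P_w^2=\sum_{i<j}\langle ij\rangle[ij]=\sum\Delta X$, summed over splits. The same two facts show that a matrix field with coefficients $N_w\phi_w$ has

$$(D^2N)_w=\sum_{w=w'w''}X\,(N_w-N_{w'}-N_{w''})\,\phi_{w'}\phi_{w''}\ .\tag{9}$$

We first need the scalar propagator ${\cal G}=(-D^2)^{-1}$. For $w=12\ldots n$, let the momenta along the scalar line be $\ell_j=\ell_0-p_1-\cdots-p_j=(m_j,n_j)$. The free propagator is $-1/\ell^2$, and the coefficient of $T_w$ is

$${\cal G}_w=-\phi_w\sum_{j=1}^nb_j\ ,\qquad b_j={[m_{j-1}m_j]\over\ell_{j-1}^2\,\ell_j^2}\ .\tag{10}$$

This is Mahlon's solution [3], and the proof is short. The equation $D^2{\cal G}=-1$ requires

$$\sum_jb_j\Big(\ell_0^2-\sum_{i<j}\Delta_i[m_0m_i]\Big)={[m_0m_n]\over\ell_n^2}\ .\tag{11}$$

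Define $\mu_j=n_j-z_jm_j=n_{j-1}-z_jm_{j-1}$. Since $\mu_{j+1}-\mu_j=-\Delta_jm_j$, the parenthesis equals $[m_0\mu_j]$. The Schouten identity gives

$$b_j\,\mu_j={m_j\over\ell_j^2}-{m_{j-1}\over\ell_{j-1}^2}\ ,\tag{12}$$

so the sum telescopes to the right side of (11). (An infrared regulator mass adds to (12) a scalar bubble times the mass squared. At separated points this vanishes with the mass.)

Each $b_j$ is a bubble with a null external momentum. We combine its denominators with a Feynman parameter, and use the transform $1/\ell^4\to-\ln r^2/16\pi^2$, where $r=x-x'=(\sigma,\rho)$. The parameter moves a point along $p_j$, and the $n$ segments join into a path $\gamma_w$ from $0$ to $P_w$ with edges $p_1,\ldots,p_n$. Thus

$${\cal G}={U\over4\pi^2r^2}\ ,\qquad U=1-\sum_w\phi_wT_w\int_{q\in\gamma_w}\rho^ady_a\;e^{q\cdot x+(P_w-q)\cdot x'}\ ,\tag{13}$$

where $y$ is the first doublet of $q$.

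Each coefficient of $U$ is entire in $r$, and the wave equation reads $r^2D^2U=4\,r\cdot DU$. On the light cone, $U$ therefore coincides with the straight Wilson line $W$. Hence

$${\cal G}={W\over4\pi^2r^2}+R\ ,\tag{14}$$

with $R$ smooth and covariant. (The analogous decomposition for instantons is in [14].) We define

$$S=-16\pi^2R\,\big|_{x'=x}\ ,\qquad J_\mu=-16\pi^2\big(D_\mu R-R\overleftarrow D{}'_\mu\big)\big|_{x'=x}\ .\tag{15}$$

The variation of $\Gamma={\rm Tr}\ln(-D^2)$ is $-\int{\rm tr}\,\delta A^\mu(D_\mu{\cal G}-{\cal G}\overleftarrow D{}'_\mu)$ at coincident points. With gauge-invariant point splitting, the first term of (14) contributes only a local covariant vector of dimension three. The only such vector is $D^\nu F_{\nu\mu}$, which vanishes here. Any other gauge-invariant regularization differs by a multiple of the same vector. This establishes (5) for the current (15), and it remains to derive (4).

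To first order in $\rho$, the Wilson line is given by the formula (13) for $U$, with $\gamma_w$ replaced by its chord. So $U-W$ is an integral around a closed polygon $\Pi_w$ in the $y$ plane, with edges $k_1,\ldots,k_n,-Y_w$. Stokes' theorem produces a factor $[\sigma\rho]=r^2/4$, which cancels the pole:

$$R\,\big|_{\rho=0}=-{1\over16\pi^2}\sum_w\phi_wT_w\,e^{P_w\cdot x'}\int_{\Pi_w}d^2y\;e^{\sigma^ay_a}\ .\tag{16}$$

(For complex momenta we integrate $dy_1\wedge dy_2$ over any surface spanning the polygon.) The coefficients of $S$, and of the components $J_a$ along $u^a$, are then $\alpha_w\phi_w$ and $c_{wa}\phi_w$, where

$$\alpha_w=\int_{\Pi_w}d^2y=\tfrac12\sum_{i<j}[ij]\ ,\qquad c_w=\int_{\Pi_w}d^2y\;(2y-Y_w)\ .\tag{17}$$

The polygon of $w'w''$ consists of that of $w'$, that of $w''$ translated by $Y'$, and a triangle. The triangle has area $X/2$ and centroid $(2Y'+Y'')/3$. Therefore

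$$\alpha_w-\alpha'-\alpha''=\tfrac12X\ ,\qquad c_w-c'-c''=Y'\alpha''-\alpha'Y''+\tfrac16X(Y'-Y'')\ .\tag{18}$$

On the other hand, by (6) and (7), the coefficients of $\phi_{w'}\phi_{w''}$ in the covariant products are

$$F_{\mu\nu}F^{\mu\nu}\to\tfrac12X^2\ ,\qquad\{F_{a\nu},D^\nu S\}\to-\tfrac12X(Y'\alpha''-\alpha'Y'')_a\ ,$$

$$[D_aF_{\nu\rho},F^{\nu\rho}]\to\tfrac12X^2(Y'-Y'')_a\ .\tag{19}$$

Substituting (18) into (9) and comparing with (19) gives (4a) and the $u$ components of (4b).

The definitions (15) do not involve $\xi$, and changing $\xi$ only gauge transforms the background and renormalizes the waves. The $u$ planes for two different choices of $\xi$ together span spacetime, so all components of (4b) hold. Finally, $S$ and $J$ have no one-wave terms, and $D^2$ is invertible on multiwave terms. Thus (4) determines them uniquely.

These equations follow from the local Lagrangian

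$$\begin{aligned}L={}&G^{\mu\nu}\cdot F_{\mu\nu}+\bar Q^\mu\cdot\big(D^2Q_\mu+2[F_{\mu\nu},Q^\nu]\big)+{1\over16\pi^2}{\rm tr}\,\bar Q^\mu J_\mu\\&+{\rm tr}\,\bar S\big(D^2S-F_{\mu\nu}F^{\mu\nu}\big)\\&+{\rm tr}\,\bar J^\mu\big(D^2J_\mu+2\{F_{\mu\nu},D^\nu S\}-\tfrac13[D_\mu F_{\nu\rho},F^{\nu\rho}]\big)\ ,\end{aligned}\tag{20}$$

which is to be used at tree level. Here $Q$ and $\bar Q$ lie in the gauge algebra, and the dot is an invariant inner product. The Lagrangian is polynomial, gauge and Lorentz invariant, and has no dimensionful coupling. Every term is linear in $G$ or a barred field, so a tree graph has exactly one such leg.

Take that leg to be $\bar Q$, put on shell after the graphs are summed, and take the others to be positive-helicity waves of $A$. The sum is (5), where $\delta A$ is the solution of $D^2\delta A_\mu+2[F_{\mu\nu},\delta A^\nu]=0$ that starts with the $\bar Q$ wave. For a transverse polarization this solution also obeys $D\cdot\delta A=0$, so it solves the linearized equation of the *full* Yang-Mills theory. Then (5) is the sum of all scalar loops with trees attached, and $\bar Q$ may have either helicity. (Bubbles on external lines are dropped, as usual.) This is our first result.

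It is useful to evaluate the all-plus case. Let wave $n$ be the distinguished one, so that $\delta A_{v^a}=\partial_a\delta\phi$, where $\delta\phi$ is the part of (8) containing it. Put $y_s=k_1+\cdots+k_s$, $y_0=0$ and $\Delta_0=z_1-z_n$. Then (5) gives

$$\Gamma_n={1\over32\pi^2}\,{1\over\Delta_0\cdots\Delta_{n-1}}\sum_{0\le s<t\le n-1}\Delta_s\Delta_t\,[Y_wc_w]\ ,\qquad w=s{+}1,\ldots,t\ .\tag{21}$$

Let $\alpha_t$ and $\beta_t$ be the integrals of $1$ and $y$ over $\Pi_{1\ldots t}$. The polygon with vertices $y_s,\ldots,y_t$ is $\Pi_{1\ldots t}-\Pi_{1\ldots s}$, less the triangle $(0,y_s,y_t)$. Hence

$$[Y_wc_w]=2[y_t-y_s,\beta_t-\beta_s]+2[y_sy_t](\alpha_t-\alpha_s)-\tfrac13[y_sy_t]^2\ .\tag{22}$$

This is symmetric in $s,t$ and vanishes for $s=t$, so we may take half the unrestricted sum. Now $\sum\Delta_s=0$, and momentum conservation gives $\sum\Delta_sy_s=0$. Only the last term of (22) survives:

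$$\Gamma_n=-{1\over96\pi^2}\,{\det M\over\Delta_0\cdots\Delta_{n-1}}\ ,\qquad M=\sum_s\Delta_s\,y_s\otimes y_s=-\sum_{i<j}\langle ij\rangle\,k_i\otimes k_j\ .\tag{23}$$

This agrees with (1). Indeed, $\prod_i(1+\tau\,p_i\cdot\gamma)=\prod_ie^{\tau p_i\cdot\gamma}$ has a logarithm in the Lie algebra generated by the Dirac matrices, and the even part of that algebra is traceless on each chirality. At order $\tau^4$, this says that the sum over $i<j<k<l$ in (1) is half the sum over independent pairs $i<j$ and $k<l$, which is $-\det M$. (For related formulas in region momenta, see [15].)

As a check with one negative helicity, take $p_0=(0,l_0)$ and $\delta\phi=e_au^aT_0e^{p_0\cdot x}+\cdots$. This obeys the linearization of (7) with a source $[el_0]T_0e^{p_0\cdot x}$, which is its anti-self-dual field strength. The two-wave terms are $\delta\phi_{01}=[ek_1]/[k_1l_0]$ and $\delta\phi_{30}=[k_3e]/[k_3l_0]$. The three contributions to (5), from $J_{123}$, $J_{12}$ and $J_{23}$, add up to

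$${[l_0e]\over96\pi^2}\,{\langle13\rangle[13]^3\over[01]\langle12\rangle\langle23\rangle[30]}\ ,\qquad[0i]=[l_0k_i]\ .\tag{24}$$

For the normalization $[l_0e]=1$ this is the known four-point amplitude [3].

## 3. Relations to other proposed one-loop actions

The amplitudes above are known, and Mahlon's calculation of them [3] implicitly contains the components $J_a$. What is new in section 2 is that this current satisfies a closed local equation.

The field $S$ already appears in (3), and that proposal now follows directly. In ${\rm tr}\,S^2$, one factor supplies $\frac12[ij]$ and the other $\frac12[kl]$, with $i,j,k,l$ in cyclic order. Summing the $\Delta$'s over the positions of the two splits gives $\langle jk\rangle\langle li\rangle$. Each set of four waves occurs in four rotations, so the color-ordered coefficient in $\int{\rm tr}\,S^2$ is

$${1\over2}\sum_{i<j<k<l}{\langle ij\rangle[jk]\langle kl\rangle[li]+[ij]\langle jk\rangle[kl]\langle li\rangle\over\langle12\rangle\cdots\langle n1\rangle}\ .\tag{25}$$

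This proves (3) for all $n$.

Both (3) and Costello's action belong to one family. Take the gauge algebra to be semisimple, and regard $S$ in (4a) as an element of its symmetric square. For any invariant symmetric bilinear form $K$ on that space, put

$$\Gamma_K={1\over2}\int K(S;S)\ .\tag{26}$$

This becomes local when (4a) is imposed with a multiplier. At four points the function

$$\kappa^2={[12][34]\over\langle12\rangle\langle34\rangle}={[12]^2[34]^2\over s_{12}^2}$$

is totally symmetric, and (1) reduces to $\kappa^2/96\pi^2$. So $\Gamma_K$ has the correct four-point amplitude exactly when

$${\rm tr}\,X^4=48\pi^2K(XX;XX)\ .\tag{27}$$

If (2) holds, we can solve (27) with a $K$ that involves only the singlet parts of $S$. This is the axion action [7] (see also [16]), and we include a proof that it works for all $n$. Summing (17) over the cyclic rotations of a word shows that a singlet trace of $S$ has coefficient $-P_w^2/(\Delta_0\cdots\Delta_{n-1})$. Thus the amplitudes of $\Gamma_K$, like (23), have only simple poles, at $\langle ij\rangle=0$. In both cases the residue is the $(n-1)$-point amplitude with a merged wave of momentum $p_i+p_j$ and color $[T_i,T_j]$. (In (23), a term with $\Delta_s=0$ drops out of $M$. In (26), the double pole of a two-wave trace is cancelled by the two factors of $P^2$.)

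By induction, the difference of the two amplitudes has no poles. Write $p_i=\lambda_i\tilde\lambda_i$. At fixed generic $\tilde\lambda_i$, the $\lambda_i$ define a point of the Grassmannian ${\rm Gr}(2,n-2)$, and the difference has degree $2-n<0$ in its Plücker coordinates $\langle ij\rangle$. It therefore vanishes.

We now show that nothing more general works. Consider a Poincaré-invariant local action for $A$ and finitely many other fields, including $G$, with the following properties:

(a) The other fields transform linearly, in arbitrary finite-dimensional representations of the gauge and Lorentz groups. The Lagrangian is built from them, $F$, and any number of covariant derivatives.

(b) After background-covariant gauge fixing, the free propagators are rational in the momentum. Masses, multiple poles and ghostlike signs are all allowed.

(c) In the expansion about a self-dual $A$, with the other fields zero, the terms linear in the fluctuations are at least quadratic in $F$. That is, there are no tadpoles and no mixing with a single on-shell gluon.

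*If the tree graphs of such an action give the four- and five-point amplitudes (1), then (2) holds.* The proof first reduces the action to the form (26), up to terms with five field strengths, and then examines a double residue that those terms cannot change.

By (b) and Lorentz invariance, the free propagator is a polynomial matrix divided by a polynomial $f(p^2)$. Replacing $p$ by $D$ inverts the covariant kinetic operator up to local terms containing $F$. We expand in those terms, and expand $1/f(D^2)$ in a Laurent series about zero. The stationary value of the action then becomes a sum of *covariant trees*, whose vertices are local products of $F$'s and $D$'s and whose lines are $1/D^2$ in various representations. By (c), each end of a tree carries at least two $F$'s.

Since (1) is homogeneous, we keep only trees of total dimension four, counting $D$ as one and $F$ as two. The only such term without lines is the total derivative $F\wedge F$. All the others contain at least four $F$'s.

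Commuting a derivative past $1/D^2$ produces another $F$. Up to trees with five or more $F$'s, the terms with four can therefore be written as

$$\sum\int{\cal O}\,{1\over(D^2)^h}\,{\cal O}'\ ,\tag{28}$$

with ${\cal O},{\cal O}'$ local and bilinear in $F$, and a common power $h\ge2$. On a self-dual field, a string of derivatives acting on $F$ equals its part totally symmetric in each type of spinor index, up to terms quadratic in $F$ [17]. These symmetric parts correspond one to one with the monomials in $\lambda,\tilde\lambda$ of helicity $+1$. So, to the same accuracy, (28) is determined by the polynomial $N(12;34)$ in unconstrained spinors obtained by inserting four free waves.

The four-point amplitude is $N/s^h$ plus the other two channels. Dividing the first term by $\kappa^2$ gives $N\langle12\rangle^2\langle34\rangle^2/s^{h+2}$. This numerator is a helicity-neutral Lorentz invariant, hence a polynomial in $s$ and $t$. The ratio is thus a polynomial in $t/s$, with a pole only at $s=0$. The corresponding ratios for the other channels have poles only at $t=0$ and $u=0$. The three must add to a constant, so each is constant:

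$${N\over s^h}=\kappa^2K(T_1T_2;T_3T_4)\ ,\tag{29}$$

for some invariant form $K$ obeying (27).

Subtract $\Gamma_K$. The remaining $N$ vanishes when $P=p_1+\cdots+p_4=0$. These four equations generate a prime ideal, since they define an irreducible, generically smooth complete intersection. (The part where the $\lambda$'s span two dimensions has dimension 12, and the rest at most 11.) Hence $N=P^\mu N_\mu$, where $N_\mu$ can be chosen covariant and of the correct helicities. The corresponding term in (28) is

$$\int\Big(D^\mu{\cal O}\,{1\over(D^2)^h}\,{\cal O}'+{\cal O}\,{1\over(D^2)^h}\,D^\mu{\cal O}'\Big)=\int{\cal O}\,\Big[{1\over(D^2)^h},D^\mu\Big]\,{\cal O}'\ ,\tag{30}$$

where the vector index is contracted with one carried by ${\cal O}$ or ${\cal O}'$. The commutator contains a fifth $F$. The stationary value of the action is therefore $\Gamma_K$ plus covariant trees with at least five $F$'s.

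Now consider five waves, with the $\tilde\lambda_i$ fixed and generic. Momentum conservation confines the two rows of $\lambda$ to a three-dimensional space. The ten brackets $\langle ij\rangle$ are then linear functions of three variables, which we take to be $\langle12\rangle$, $\langle34\rangle$ and a third, $\omega$. On the line $\langle12\rangle=\langle34\rangle=0$, with $\omega\neq0$, no other bracket vanishes, and momentum conservation makes $k_1+k_2$, $k_3+k_4$ and $k_5$ parallel.

Let ${\cal R}$ be the coefficient of $1/\langle12\rangle\langle34\rangle$ in the Laurent expansion of an amplitude about this line. A five-point all-plus amplitude of the dimension of (1) has degree $-3$ in the brackets $\langle ij\rangle$. So ${\cal R}$ is proportional to $1/\omega$. We evaluate it in three cases.

(i) *Trees with five $F$'s.* Each $F$ is a single wave, so the numerator is a polynomial in the spinors. A tree with five legs has at most two channels. Unless these are $s_{12}$ and $s_{34}$, one of the two required poles is absent. If they are, all dependence on $\omega$ comes from the polynomial numerator, which cannot supply $1/\omega$. Thus ${\cal R}=0$, however high the order of the poles.

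(ii) *The one-loop amplitude.* In an ordering that has both poles, two of the five $\Delta_s$ vanish on the line. The three remaining $y_s$ differ by the parallel vectors just listed. Since $M$ is unchanged by a common shift of the $y_s$, it has rank at most one. By (23), ${\cal R}=0$.

(iii) *The functional $\Gamma_K$.* Through three waves, and omitting exponentials,

$$S=\sum_{i<j}{[ij]\over\langle ij\rangle}\,\Theta_i\Theta_j\ ,\qquad\Theta_i=T_i+\sum_m{[T_i,T_m]\over\langle im\rangle}\ ,\tag{31}$$

with symmetrized products. To check this, expand in the enveloping algebra, where the symmetric square embeds. The coefficient of $T_1T_2T_3$ is $\frac12([12]+[13]+[23])/\langle12\rangle\langle23\rangle$, as (17) requires.

Terms of (26) in which $\{i,m\}=\{1,2\}$ contribute to ${\cal R}$ in proportion to $[15]+[25]$, which vanishes on the line. The same happens for $\{i,m\}=\{3,4\}$. This leaves $m=5$ with the pairing $(12)(34)$. Using the invariance of $K$ to move the action of $T_5$ from the second pair to the first, we find

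$${\cal R}={[12][34]\langle31\rangle\over\langle15\rangle\langle35\rangle}\;K\big([T_1,T_5]T_2+T_1[T_2,T_5]\,;\,T_3T_4\big)\ .\tag{32}$$

The kinematic factor in (32) is nonzero. By (i) and (ii), the color factor must then vanish for all $T_i$. So $K$ is invariant under the gauge group acting on *each pair separately*. It is therefore a sum of products of invariant quadratic forms, and (27) becomes (2). This completes the proof.

Together with the converse given above, this is our second result. For pure Yang-Mills theory it excludes SU(N) with N ≥ 4, SO(N) with N ≥ 5 and N ≠ 8, and the symplectic groups of rank at least two.

The proof used only the form of the covariant trees, so it applies equally to nonlocal functionals such as (3). When (2) fails, the parity-odd part sought in [9,10] is not a sum of covariant trees.

## 4. Discussion

For a general group, then, the effective action is not a sum of covariant trees, although its variation is given by the closed expression

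$$J_\mu={1\over D^2}\Big(-2\Big\{F_{\mu\nu},D^\nu{1\over D^2}F_{\rho\sigma}F^{\rho\sigma}\Big\}+\tfrac13[D_\mu F_{\nu\rho},F^{\nu\rho}]\Big)\ .\tag{33}$$

The whole effective action is recovered as

$$\Gamma={1\over16\pi^2}\int_0^1dt\int d^4x\;{\rm tr}\,\partial_tA^\mu J_\mu\ ,\tag{34}$$

along the family of self-dual fields obtained by scaling $T_i\to tT_i$. Subtracting (3) gives the odd part in closed form. This is the behavior of a Wess-Zumino term, in keeping with Bardeen's view [4] of these amplitudes as an anomaly.

The action (20) escapes the argument of section 3 because the term $\bar Q^\mu J_\mu$ mixes the distinguished gluon with a massless extra field. We have not settled whether such mixing, or Stueckelberg fields with inhomogeneous transformations, could give a local action that treats all the gluons alike for every group. Actions that break Lorentz invariance are also outside our hypotheses.

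The obstruction (32) is a color factor, and measures the charge of the exchanged field. Gravity has no such factor, and there a single fourth-order scalar is known to suffice [18].

## REFERENCES

[1] M.T. Grisaru, H.N. Pendleton, and P. van Nieuwenhuizen, *Phys. Rev.* **D15** (1977) 996; Z. Bern, L. Dixon, and D.A. Kosower, hep-ph/9602280.

[2] Z. Bern, G. Chalmers, L. Dixon, and D.A. Kosower, *Phys. Rev. Lett.* **72** (1994) 2134.

[3] G. Mahlon, *Phys. Rev.* **D49** (1994) 4438, hep-ph/9312276.

[4] W.A. Bardeen, *Prog. Theor. Phys. Suppl.* **123** (1996) 1.

[5] D. Cangemi, hep-th/9605208.

[6] G. Chalmers and W. Siegel, *Phys. Rev.* **D54** (1996) 7628, hep-th/9606061.

[7] K. Costello, arXiv:2111.08879; K. Costello and N.M. Paquette, *JHEP* **10** (2022) 193, arXiv:2201.02595.

[8] S. Okubo, *J. Math. Phys.* **20** (1979) 586.

[9] R. Monteiro, R. Stark-Muchão, and S. Wikeley, arXiv:2211.12407.

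[10] G. Doran, R. Monteiro, and S. Wikeley, arXiv:2312.13267.

[11] A. Guevara, A. Lupsasca, D. Skinner, A. Strominger, and K. Weil, arXiv:2602.12176.

[12] A.N. Leznov and M.A. Mukhtarov, *J. Math. Phys.* **28** (1987) 2574; A. Parkes, *Phys. Lett.* **286B** (1992) 265.

[13] F.A. Berends and W.T. Giele, *Nucl. Phys.* **B306** (1988) 759; A.A. Rosly and K.G. Selivanov, hep-th/9611101.

[14] L.S. Brown, R.D. Carlitz, D.B. Creamer, and C. Lee, *Phys. Rev.* **D17** (1978) 1583; L.S. Brown and D.B. Creamer, *Phys. Rev.* **D18** (1978) 3695.

[15] A. Brandhuber, B. Spence, G. Travaglini, and K. Zoubos, arXiv:0704.0245; P. Chattopadhyay and K. Krasnov, arXiv:2110.00331; G. Bogna and L. Mason, arXiv:2305.07542.

[16] L.J. Dixon and A. Morales, arXiv:2411.10967.

[17] R. Penrose and W. Rindler, *Spinors and space-time*, vol. 1 (Cambridge University Press, 1984), sections 5.10 and 5.11.

[18] R. Bittleston, A. Sharma, and D. Skinner, arXiv:2208.12701.
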